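\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Nbd}{\operatorname{Nbd}}

\title[Genus two Goeritz groups of lens spaces]{A short computation of the genus two Goeritz groups of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K30; 57K20.}

\begin{document}

\begin{abstract}
Cho and Koda completed the proof that every reducible Heegaard splitting of genus $2$ has a finitely presented mapping class group by computing this group for the lens spaces $L(p,q)$ with $p \not\equiv \pm 1 \pmod q$.
We give a short proof of their presentations, using a tree whose vertices are the primitive disks of both handlebodies.
The main step is a single surgery lemma, which also yields finite presentability for all lens spaces at once.
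\end{abstract}

\maketitle

\section*{Introduction}

A {\it Heegaard splitting} $(V,W;\Sigma)$ of a closed orientable $3$-manifold expresses it as the union of two handlebodies $V$ and $W$ with common boundary $\Sigma$.
Its {\it mapping class group}, or {\it Goeritz group}, consists of the orientation-preserving diffeomorphisms that carry each handlebody to itself, up to isotopy through such maps.
The splitting is {\it reducible} if some essential curve on $\Sigma$ bounds disks on both sides.
In genus $2$ this forces the manifold to be $\mathbb S^3$, $\mathbb S^2\times\mathbb S^1$, a lens space, or a connected sum of two of these.

For $\mathbb S^3$, the genus-$2$ Goeritz group was determined in work of Goeritz \cite{Go}, Scharlemann \cite{Sc}, Akbas \cite{Ak} and Cho \cite{C08}.
Cho and Koda found finite presentations for $\mathbb S^2\times\mathbb S^1$ in \cite{CK14} and for the connected sums in \cite{CK15}.
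The lens spaces $L(p,q)$, $1\le q\le p/2$, were treated in three stages: $q=1$ in \cite{C13}, then $p\equiv\pm1\pmod q$ in \cite{CK16}, and finally the generic case $p\not\equiv\pm1\pmod q$ in \cite{CK19}.
The last of these completed the following theorem.

\begin{theorem}[Cho--Koda \cite{CK19}]
\label{thm:fp}
Every reducible Heegaard splitting of genus $2$ has a finitely presented mapping class group.
\end{theorem}

In this paper we give a short proof of the explicit presentations of \cite{CK19}, which are stated as Theorem \ref{thm:main} below.
We also prove Theorem \ref{thm:fp} for all lens spaces simultaneously.
For the other manifolds we quote the earlier papers, as \cite{CK19} does.

The proof in \cite{CK19} works with the complex of primitive disks of one handlebody.
In the generic case that complex is disconnected, and most of the work goes into classifying the ``bridges'' between its components.
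This requires the theory of ``shells'' from \cite{CK16} and a long case analysis of words in the free group of rank two.

We use the primitive disks of both handlebodies as the vertices of one graph $\Gamma$.
Two of them are joined if they are dual, or if they lie in the same handlebody and their boundaries lie in the top and the bottom of a product structure (one-holed torus)$\,\times[0,1]$ on the other.
The gain is that we may choose on which side to perform surgery, and an elementary observation about arcs in a one-holed torus shows that one side always works (Lemma \ref{lem:surgery}).
So $\Gamma$ is connected.
The condition $p\not\equiv\pm1\pmod q$ provides an edge of the Farey graph, with whose help we show that $\Gamma$ is a tree.
We need neither shells nor bridges, nor any criterion for a word to be primitive.

Our treatment of lens spaces uses no result of \cite{C13}, \cite{CK16} or \cite{CK19}.
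Apart from standard facts about surfaces \cite{FM, HS} and groups acting on trees \cite{S}, it relies on the uniqueness of Heegaard splittings of lens spaces and on McCullough's description of the disk complex of a genus-$2$ handlebody.
Several ideas do come from earlier work.
Reducing intersections with a fixed reducing sphere is the strategy of \cite{Sc}, and the use of primitive disks is due to Cho \cite{C08}.
Lemmas \ref{lem:companion}, \ref{lem:isotropy} and \ref{lem:orbits} reprove facts found in \cite{C13} and \cite{CK16}.
Lemma \ref{lem:dual cycles} is essentially a result of \cite{CKa}, whose method of passing to a cycle in the disk complex we follow.
The action on homology used in Theorem \ref{thm:main}\,(1) was noted in \cite{CKb}.
For disks indexed by the Farey graph, compare the tunnels of torus knots in \cite{CM}.

Section \ref{sec:disk complex} collects the facts about a single handlebody that we need.
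In Section \ref{sec:tree} we construct $\Gamma$ and prove that it is a tree in the generic case.
Section \ref{sec:example} compares the two approaches for $L(12,5)$, and Section \ref{sec:main} derives the presentations.

Throughout, $L=L(p,q)$ is a lens space with $1\le q\le p/2$.
It has a unique Heegaard surface of each positive genus up to isotopy \cite{Bo, BO}.
We write $(V,W;\Sigma)$ for its genus-$2$ splitting, which is therefore stabilized.
We regard the Goeritz group $\G$ as the subgroup of $\MCG(\Sigma)$ consisting of the classes that extend over both $V$ and $W$, and write $\G_X$ for the isotropy subgroup of $X$.
All definitions and lemmas apply equally with $V$ and $W$ exchanged.
A regular neighborhood in $\Sigma$ is denoted by $\Nbd(\cdot)$.

\section{The non-separating disk complex}
\label{sec:disk complex}

\subsection{Curves and waves}

Fix a hyperbolic metric on $\Sigma$.
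Except when we construct a particular representative, essential simple closed curves are taken to be geodesics, so that no two of them form a bigon.
We write $i(X,Y)$ for the geometric intersection number and $t_X$ for the Dehn twist about $X$.
The hyperelliptic involution $\alpha$ is an isometry that preserves every simple closed geodesic.
It reverses each non-separating one, exchanging its two sides, and it has no fixed point on a separating one \cite{HS}.
It is a central element of $\G$ and acts on $H_1(\Sigma)$ as $-1$.

In a one-holed torus, essential arcs and non-separating curves are classified by their slopes.
Put $\Delta(a/b,c/d)=|ad-bc|$.
An arc and a curve that form no bigon meet exactly $\Delta$ times, always with the same sign, and two arcs cross at least $\Delta-1$ times.
Two disjoint essential arcs either cobound a rectangle or cut the one-holed torus into a disk.
The {\it Farey graph} has the slopes as vertices, with an edge whenever $\Delta=1$.

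We work with the boundaries of disks, and call an essential curve a {\it meridian} of a handlebody if it bounds a disk there.
A separating meridian of $V$ has exactly one non-separating meridian of $V$ on each side.
Conversely, the boundary of a one-holed torus containing a non-separating meridian is a meridian.

Let $E$ be a non-separating meridian of $V$.
Cutting $\Sigma$ along $E$ gives a surface $\Sigma_E$ with boundary circles $E^+$ and $E^-$.
Cutting $V$ along the disk bounded by $E$ gives a solid torus $V_E$, whose boundary consists of $\Sigma_E$ and two disks, the {\it scars}.
The following form of outermost disk surgery is well known.

\begin{lemma}
\label{lem:wave}
Let $X$ be a meridian of $V$ with $i(X,E)>0$.
Then some arc $\omega$ of $X$ in $\Sigma_E$, called a {\rm wave}, has both ends on one boundary circle and is closed up by a chord of the scar to a meridian of $V_E$.
The waves $\omega$ and $\alpha(\omega)$ cut $\Sigma_E$ into two annuli, whose cores are non-separating meridians of $V$.
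If $n$ arcs of $X$ run from $E^+$ to $E^-$ in the annulus with core $C$, then
\[ i(X,C)\le n\le i(X,E)-2 .\]
\end{lemma}

\begin{proof}
Take disks bounded by $X$ and $E$ that meet only in arcs.
An outermost subdisk of the first gives an arc $\omega$, with both ends on $E^+$ say, whose union with a chord bounds a disk in $V_E$.
Suppose this loop were inessential in $\partial V_E$.
As there are no bigons, $\omega$ would cut off an annulus around $E^-$, and every arc of $X$ starting on $E^-$ would end on $E^+$.
Then $X$ would have more endpoints on $E^+$ than on $E^-$, which is absurd.

The arc $\alpha(\omega)$ of $X$ has both ends on $E^-$.
So the two arcs close up to disjoint meridians of $V_E$, and they cut $\Sigma_E$ into two annuli whose cores are meridians of $V_E$.
The core of either annulus can be chosen to cross each arc from $E^+$ to $E^-$ in that annulus once and to miss all other arcs.
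There are $i(X,E)$ arcs in all, including the two waves.
\end{proof}

A non-separating meridian $X\neq E$ of $V$ that is disjoint from $E$ is itself a meridian of $V_E$. Hence:
\begin{itemize}
\item[$(*)$] For every non-separating meridian $X\ne E$ of $V$, some meridian of $V_E$ is either $X$ or the union of a subarc of $X$ and a chord of a scar.
\end{itemize}

\subsection{The dual tree}

The {\it non-separating disk complex} $\mathcal D(V)$ has the non-separating meridians of $V$ as vertices, and the collections of pairwise disjoint ones as simplices.
It is a union of countably many $2$-simplices.
By McCullough \cite{McC} (see also \cite{C08}), the links of its vertices are trees, and the incidence graph of its edges and $2$-simplices is a tree, called the {\it dual tree}.
Cycles in a graph are always understood to be embedded.

\begin{lemma}
\label{lem:disk complex}
\begin{enumerate}
\item Every cycle in $\mathcal D(V)$ has three consecutive vertices that span a $2$-simplex.
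\item If $\{D,E,F\}$ and $\{D,E,F'\}$ are distinct $2$-simplices, then every edge path from $F$ to $F'$ passes through $D$ or $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from any edge and following the dual tree, we can build $\mathcal D(V)$ by attaching one $2$-simplex at a time along an edge.
Since links are connected, each step introduces a new vertex.
For (1), take the vertex of the cycle that is introduced last, together with its two neighbors.
For (2), start from $\{D,E\}$; no step joins two components of the subcomplex spanned by the other vertices.
\end{proof}

\section{The tree of primitive disks}
\label{sec:tree}

\subsection{The primitive disks}

A meridian $E$ of $V$ and a meridian $A$ of $W$ are {\it dual} if $i(E,A)=1$.
A meridian, or the disk it bounds, is {\it primitive} if it has a dual.
For a dual pair $\{E,A\}$, the curve $\partial\Nbd(E\cup A)$ is a meridian of both handlebodies.
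The one-holed torus outside it contains a unique non-separating meridian $E^\circ$ of $W$ and a unique non-separating meridian $A^\circ$ of $V$.
(These bound the semiprimitive disks of \cite{CK16}.)
They form a genus-$1$ Heegaard diagram of $L$, so their algebraic intersection number is $\pm p$.
Since $A^\circ$ is disjoint from $A$, we have
\begin{equation}
\label{eq:zero}
[A^\circ]=0 \quad\text{in } H_1(W;\Z/p).
\end{equation}
In particular $A^\circ$ is not primitive, and by symmetry neither is $E^\circ$.

\begin{lemma}
\label{lem:companion}
The curve $E^\circ$ is the only non-separating meridian of $W$ disjoint from $E$.
Thus it depends only on $E$, and it is disjoint from every dual of $E$.
\end{lemma}

\begin{proof}
The curve $E$ meets the meridian $A$ of the solid torus $W_{E^\circ}$ once, so it meets every meridian of this solid torus.
Apply $(*)$.
\end{proof}

Let $\mathcal S$ be the subgroup of $\MCG(\Sigma)$ that preserves each of $E$ and $E^\circ$.
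It contains $\G_E$ by Lemma \ref{lem:companion}.
An element $f\in\mathcal S$ acts on the slopes of the torus $\partial V_E$ as a power $t_{E^\circ}^a$, and on the slopes of $\partial W_{E^\circ}$ as a power $t_E^b$.
This defines a homomorphism
\[ \phi:\mathcal S\to\Z^2,\qquad \phi(f)=(a,b),\]
with $\phi(t_{E^\circ})=(1,0)$ and $\phi(t_E)=(0,1)$.
Now $f$ extends over $V$ exactly when it preserves the meridian slope of $V_E$.
Since $E^\circ$ has a different slope, this means that $a=0$.
In the same way $f$ extends over $W$ exactly when $b=0$.
Therefore
\[ \G_E=\ker\phi . \]

\begin{lemma}
\label{lem:isotropy}
Let $\{E,A\}$ be a dual pair.
The group $\G_E$ acts transitively on the duals of $E$, and
\[ \G_E=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta,\gamma\mid\gamma^2\rangle,
\qquad
\G_E\cap\G_A=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta\rangle .\]
The duals of $E$ span a connected subcomplex of $\mathcal D(W)$.
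\end{lemma}

\begin{proof}
Cutting along $E\cup E^\circ$ maps $\mathcal S$ onto the group of mapping classes of a four-punctured sphere that preserve the pair of punctures $\{E^+,E^-\}$.
The kernel is $\langle t_E,t_{E^\circ}\rangle$, which $\phi$ maps isomorphically onto $\Z^2$.
So $\G_E$ is mapped isomorphically onto that group.
As $\alpha$ exchanges $E^+$ and $E^-$, we get $\G_E=\langle\alpha\rangle\oplus K$, where $K$ is the subgroup fixing both.

View the sphere as the quotient of $\mathbb R^2/2\Z^2$ by $\pm1$, punctured at the integer points, with $E^+=(0,0)$ and $E^-=(1,0)$.
The mapping classes fixing $E^+$ form $\mathrm{PSL}_2(\Z)$ (see \cite[Section 2.2]{FM}), and $K$ consists of the matrices with even lower left entry.
This classical group is the free product $\langle\beta\rangle*\langle\gamma\mid\gamma^2\rangle$, where
\[ \beta=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \gamma=\begin{pmatrix}1&-1\\2&-1\end{pmatrix}.\]

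An arc from $E^+$ to $E^-$ in the sphere closes up to a curve on $\Sigma$, well defined up to powers of $t_E$.
Since $E$ is a longitude of $W_{E^\circ}$, exactly one of these curves is a meridian of $W$.
So the duals of $E$ correspond to such arcs, that is, to the vectors $\pm(x,y)$ with $x,y$ coprime and $y$ even.
The group $K$ is transitive on these.
We may choose the coordinates so that $A$ corresponds to $(1,0)$, whose isotropy subgroup in $K$ is $\langle\beta\rangle$.

The arcs $(1,0)$ and $(1,2)$ are disjoint, so $A$ and $\gamma(A)$ can be drawn to cross only near $E$, and always with the same sign.
Two meridians of $W$ have algebraic intersection number zero, so $A$ and $\gamma(A)$ are disjoint.
Thus each generator of $\G_E$ takes $A$ to an equal or adjacent vertex of $\mathcal D(W)$, which gives the last assertion.
\end{proof}

\subsection{Hopf curves}

Let $T$ be a one-holed torus.
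The product $T\times[0,1]$ is a genus-$2$ handlebody.
An essential arc of slope $s$ in $T$, multiplied by $[0,1]$, is a non-separating disk, and we call its boundary $D_s$ a {\it vertical meridian}.
The map $s\mapsto D_s$ embeds the Farey graph in the non-separating disk complex.

A separating meridian $c$ of $V$ is a {\it Hopf curve} of $V$ if the other handlebody $W$ can be identified with $T\times[0,1]$ so that $c=\partial T\times\{1/2\}$.
Its {\it ends} are the two non-separating meridians of $V$ disjoint from it.
We may place them in $T\times\{0\}$ and $T\times\{1\}$.
An end $E$ of slope $\mu$ is primitive, being dual to $D_s$ whenever $\Delta(s,\mu)=1$, and Lemma \ref{lem:companion} gives $E^\circ=D_\mu$.

The disk bounded by $c$ cuts $V$ into two solid tori, and the rest of $L$ is the product of a torus and an interval.
So, up to isotopy, these two solid tori form a genus-$1$ splitting of $L$.
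In particular, for a suitable basis of $H_1(T)$, the two ends have slopes $1/0$ and $q/p$ in some order.

\begin{lemma}
\label{lem:hopf}
Let $E$ be a primitive meridian of $V$.
The Hopf curves with end $E$ are exactly the curves $\partial\Nbd(E\cup\lambda)$, where $\lambda$ is a curve meeting each of $E$ and $E^\circ$ once.
The group $\G_E$ acts transitively on them, with isotropy subgroup $\langle\alpha\rangle$.
\end{lemma}

\begin{proof}
Let $A$ be a dual of $E$, let $e\subset T$ be a curve of slope $\mu$, and let $\Delta(s,\mu)=1$.
There is a diffeomorphism $\partial(T\times[0,1])\to\Sigma$ taking $e\times\{0\}$, $D_s$, $D_\mu$ to $E$, $A$, $E^\circ$ respectively, and it extends to a diffeomorphism $T\times[0,1]\to W$.
The image $c$ of $\partial T\times\{1/2\}$ bounds a one-holed torus containing $E$, so it is a Hopf curve with end $E$.

Every Hopf curve with end $E$ has the stated form: take $\lambda$ on the same side as $E$, meeting $E$ once.
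By the change of coordinates principle for the chain $E,\lambda,E^\circ$, the curves of the stated form make up a single orbit of $\mathcal S$.
It therefore suffices to show that $\phi$ maps the isotropy subgroup $\mathcal S_c$ onto $\Z^2$ with kernel $\langle\alpha\rangle$.
For then $\mathcal S=\G_E\,\mathcal S_c$, so this orbit is $\G_E\cdot c$, and it consists of Hopf curves.

After composing with $\alpha$ if necessary, an element of $\mathcal S_c$ preserves the orientation of $E^\circ$.
As it preserves the sides of $c$, it then has a representative fixing $c\cup E^\circ$ pointwise.
The complement of $c\cup E^\circ$ consists of two annuli, with cores $E$ and $X=e\times\{1\}$.
Hence $\mathcal S_c$ is the abelian group generated by $\alpha$, $t_E$ and $t_X$.
The curve $X$ is isotopic to $E^\circ$ in $\partial V_E$ and to $E$ in $\partial W_{E^\circ}$.
So $\phi(t_X)=(1,1)$, which forms a basis of $\Z^2$ with $\phi(t_E)=(0,1)$.
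\end{proof}

We now define the graph $\Gamma$.
Its vertices are the primitive meridians of $V$ and those of $W$.
It has a {\it dual edge} joining each dual pair, and a {\it Hopf edge} for each Hopf curve of $V$ or of $W$, joining the two ends.
The group $\G$ acts on $\Gamma$.

\subsection{Surgery}

The next lemma is the main step of the proof.

\begin{lemma}
\label{lem:surgery}
Let $P$ be a separating curve that is a meridian of both $V$ and $W$, and let $\{E,A\}$ be a dual pair, both of whose members cross $P$.
After possibly exchanging the roles of $E$ and $A$, one of the following holds.
\begin{enumerate}
\item Some dual $F$ of $A$ satisfies $i(P,F)<i(P,E)$.
\item Some Hopf edge joins $A$ to a vertex $C$ with $i(P,C)<\min\{i(P,E),i(P,A)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $\Sigma$ along $E\cup A$ gives a one-holed torus $R$ whose boundary consists of four sides $E^+,A^+,E^-,A^-$, in this order.
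The involution $\alpha$ exchanges opposite sides.
The curve $P$ misses the point $E\cap A$, which is fixed by $\alpha$, and it is cut into an $\alpha$-invariant family of arcs in $R$.
Call such an arc an {\it $A$-arc} if both its ends lie on $A^+\cup A^-$.
Say that the $A$-arcs {\it form a band} if each of them joins $A^+$ to $A^-$, and any two cobound a rectangle whose other two edges lie in $A^+$ and $A^-$.
An empty family is allowed.
We use the same terms for $E$.

\medskip

{\noindent\sc Claim.} The $A$-arcs form a band, or the $E$-arcs do.

\smallskip

{\noindent\it Proof of Claim.}
Cut $R$ along all the $A$-arcs.
Suppose that the piece containing one of $E^+$, $E^-$ is a disk.
By symmetry this is true for both.
An arc from $E^+$ to itself, or from $E^-$ to itself, would then form a bigon.
So all $E$-arcs join $E^+$ to $E^-$ within a single disk, and they form a band.

Otherwise, no disk cut off from $R$ by $A$-arcs contains $E^+$ or $E^-$.
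Then each $A$-arc is essential in $R$, since an inessential one would form a bigon.
Two $A$-arcs cannot cut $R$ into a disk, so they cobound a rectangle, and each of its other two edges lies within $A^+$ or within $A^-$.
Thus all $A$-arcs have their ends on the same sides.
As $\alpha$ exchanges $A^+$ and $A^-$, they all join $A^+$ to $A^-$.
This proves the claim.

\medskip

By symmetry we assume that the $A$-arcs form a band, and that $E$ is the meridian of $V$.
Let $\omega$ be a wave of $P$ in $\Sigma_E$, and let $z_1,\dots,z_k$ be its crossings with $A$, in order along $\omega$.
The two cores in Lemma \ref{lem:wave} are obtained by closing up $\omega$ along the two subarcs of $E$ between its ends, so they can be drawn to meet $A$ in $k$ and $k+1$ points.
If $k\le1$, one of them is dual to $A$, and (1) holds.

Suppose that $k\ge2$.
The subarcs of $\omega$ from $z_j$ to $z_{j+1}$ are $A$-arcs.
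Since they form a band, $\omega$ crosses $A$ always in the same direction.
Since $\Sigma$ is orientable, their initial points and their terminal points occur in the same order along the interval $A\setminus E$.
Hence the sequence $z_1,\dots,z_k$ is monotone in this interval.
Let $\ell$ be the subarc of $\omega$ from $z_1$ to $z_2$, and let $\lambda$ be the union of $\ell$ and the segment of $A\setminus E$ between these points.
By monotonicity $\omega\cap\lambda=\ell$.
Moreover $\omega$ arrives at $z_1$ on one side of $\lambda$ and leaves $z_2$ on the other.
So $\lambda$ has algebraic intersection number $\pm1$ with the meridian of $V_E$ given by $\omega$, and hence with the meridian $A^\circ$ of $V_E$.
The curve $A^\circ$ lies in the interior of the one-holed torus $R$ and forms no bigon with $\ell$, so it meets $\lambda$ exactly once.
After a small perturbation $\lambda$ also meets $A$ once.
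By Lemma \ref{lem:hopf},
\[ c=\partial\Nbd(A\cup\lambda)=\partial\Nbd(A\cup\ell) \]
is a Hopf curve of $W$ with end $A$.

Now apply Lemma \ref{lem:wave} to the meridians $P$ and $A$ of $W$.
Two waves cut $\Sigma_A$ into two annuli.
The arc $\ell$ runs across one of them, and so does the whole band of $A$-arcs.
The core $C$ of the other annulus is a non-separating meridian of $W$ disjoint from $A\cup\ell$, so it is the second end of $c$.
Let $n$ be the number of arcs of $P$ that run across this other annulus.
Neither these arcs nor the two waves are $A$-arcs, so each of them crosses $E$.
Therefore $n+2\le i(P,E)$.
Together with $i(P,C)\le n\le i(P,A)-2$, this gives (2).
\end{proof}

\begin{lemma}
\label{lem:connected}
For every lens space, $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Fix a dual pair $\{E_*,A_*\}$, and put $P=\partial\Nbd(E_*\cup A_*)$.
In a given component of $\Gamma$, choose a dual pair $\{E,A\}$ that minimizes first the smaller, and then the larger, of $i(P,E)$ and $i(P,A)$.
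Either conclusion of Lemma \ref{lem:surgery} would give a better pair in that component, namely $\{F,A\}$, or $C$ with any of its duals.
So one of $E$ and $A$ is disjoint from $P$.
The non-separating meridians of $V$ or $W$ disjoint from $P$ are $E_*$, $A_*$, $E_*^\circ$ and $A_*^\circ$, and the last two are not primitive.
Hence the component contains the edge $\{E_*,A_*\}$.
\end{proof}

\subsection{Cycles}

\begin{lemma}
\label{lem:hopf cycles}
If $p\not\equiv\pm1\pmod q$, then no cycle in $\Gamma$ contains a Hopf edge.
\end{lemma}

\begin{proof}
By symmetry we consider a Hopf curve $c$ of $W$, so that $V=T\times[0,1]$.
Let $A_0$ and $A_1$ be its ends, of slopes $\mu_0=1/0$ and $\mu_1=q/p$, and let $T_j$ be the side of $c$ containing $A_j$.
By hypothesis $p=mq+r$ with $m\ge2$ and $2\le r\le q-2$.
The slopes
\[ u=\frac1m,\qquad v=\frac1{m+1} \]
span an edge of the Farey graph that separates $\mu_0$ from $\mu_1$.
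The pair $(\Delta(\mu_j,u),\Delta(\mu_j,v))$ equals $(m,m+1)$ for $j=0$ and $(r,q-r)$ for $j=1$.
In both cases it consists of coprime integers greater than $1$.
So an arc of slope $\mu_j$ in $T_j$ crosses each of $D_u$ and $D_v$, and crosses their union at least three times.

A meridian of $W$ that crosses $c$ contains at least two such arcs.
Indeed, the disk bounded by $c$ cuts at least two outermost subdisks from its disk, and each is a meridian disk of one of the two solid tori into which $W$ is divided.
The only meridians of $W$ not crossing $c$ are $c$, $A_0$ and $A_1$.
Hence:
\begin{itemize}
\item[(i)] every non-separating meridian of $W$ crosses both $D_u$ and $D_v$;
\item[(ii)] every separating meridian $c'\ne c$ of $W$ satisfies $i(c',D_u)+i(c',D_v)\ge6$.
\end{itemize}

To a vertex $F$ of $\Gamma$ assign a vertex $\pi(F)$ of $\mathcal D(V)$, by putting $\pi(F)=F$ if $F$ is a meridian of $V$, and $\pi(F)=F^\circ$ otherwise.
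In either case $\pi(F)$ is disjoint from a non-separating meridian of $W$.
By (i), it lies in the subcomplex $\mathcal D'$ of $\mathcal D(V)$ spanned by the vertices other than $D_u$ and $D_v$.

We claim that $\pi$ sends the two ends of any edge other than $c$ into the same component of $\mathcal D'$.
For a dual edge, or a Hopf edge of $V$, the two images are disjoint curves.
For a Hopf curve $c'\ne c$ of $W$, the two images lie in the Farey graph of meridians that are vertical for $c'$.
These meridians meet $c'$ twice each, so by (ii) at most one of $D_u$ and $D_v$ is among them.
The Farey graph remains connected when one vertex is deleted, and the claim follows.

On the other hand, $\pi(A_j)=D_{\mu_j}$.
In the Farey graph, $\mu_j$ is joined, avoiding $u$ and $v$, to the third vertex of the triangle on its side of the edge $\{u,v\}$.
By Lemma \ref{lem:disk complex}\,(2), $\pi(A_0)$ and $\pi(A_1)$ lie in different components of $\mathcal D'$.
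So every path in $\Gamma$ from $A_0$ to $A_1$ uses the edge $c$.
\end{proof}

\begin{lemma}
\label{lem:dual cycles}
If $p\ge4$, then no cycle in $\Gamma$ consists of dual edges.
\end{lemma}

\begin{proof}
Let $E$ and $F$ be adjacent vertices of $\mathcal D(V)$ with a common dual $A$.
Their band sum along a subarc of $A$ is a non-separating meridian of $V$ disjoint from $A$, so it is $A^\circ$.
By \eqref{eq:zero},
\begin{equation}
\label{eq:sign}
[E]=\pm[F]\quad\text{in } H_1(W;\Z/p).
\end{equation}
Moreover, $A$ is their only common dual.
Indeed, on the torus $\partial W_A$, the curve $A^\circ$ is isotopic to the loop made of the arcs $E$ and $F$ and one chord of each scar.
This loop therefore meets every meridian of $W_A$ at least $p$ times.
By $(*)$, a second common dual would give a meridian of $W_A$ that meets it at most three times: once on $E$, once on $F$, and once in a scar.

Suppose that $E_1,A_1,\dots,E_n,A_n$ is a cycle of dual edges, where the $E_j$ are meridians of $V$ and indices are taken modulo $n$.
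By Lemma \ref{lem:isotropy}, we can join $E_j$ to $E_{j+1}$ by an embedded path in $\mathcal D(V)$ consisting of duals of $A_j$.
No two of these paths share an edge, so their union contains a cycle.
By Lemma \ref{lem:disk complex}\,(1), three consecutive vertices $F_1,F_2,F_3$ of that cycle are pairwise disjoint.
They bound a pair of pants, so $\pm[F_1]\pm[F_2]\pm[F_3]=0$ for some choice of signs.
By \eqref{eq:sign}, $3[F_2]=0$ in $H_1(W;\Z/p)$.
But $F_2$ meets a meridian of $W$ once, so $[F_2]$ has order $p\ge4$, a contradiction.
\end{proof}

The condition $p\not\equiv\pm1\pmod q$ implies $p\ge 2q\ge4$.
So the last three lemmas give the following.

\begin{theorem}
\label{thm:tree}
If $p\not\equiv\pm1\pmod q$, then $\Gamma$ is a tree.
\end{theorem}

\section{Example: the lens space $L(12,5)$}
\label{sec:example}

This section is not needed for the proof; it shows what has become of the bridges of \cite{CK19}.
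In $L(12,5)$, take a Hopf curve of $W$ with ends $A_0$ and $A_1$ of slopes $1/0$ and $5/12$.
Here $u=1/2$ and $v=1/3$, and the two Farey triangles on this edge have third vertices $0/1$ and $2/5$.
The meridian $D_{0/1}$ is dual to $A_0$ and $D_{2/5}$ is dual to $A_1$, while $D_{1/2}$ and $D_{1/3}$ are not primitive, by (i) above.
So these two triangles form a bridge in $\mathcal D(V)$, of the kind described in \cite[Section 3]{CK19}.
In $\Gamma$ it is replaced by the path $D_{0/1}$, $A_0$, $A_1$, $D_{2/5}$, whose middle edge joins two disjoint primitive disks of the other handlebody.

\section{The presentations of the mapping class groups}
\label{sec:main}

By Lemmas \ref{lem:isotropy} and \ref{lem:hopf}, the isotropy subgroup of a vertex of $\Gamma$ has exactly two orbits on the edges at that vertex: the dual edges and the Hopf edges.
It remains to find the orbits of the vertices.

Consider a genus-$1$ splitting of $L$ with meridians $(1,0)$ and $(q,p)$.
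An orientation-preserving diffeomorphism of $L$ that exchanges the two solid tori acts on the torus by a matrix of determinant $-1$ exchanging these vectors up to sign.
The only such rational matrices are
\begin{equation}
\label{eq:swap}
\pm\begin{pmatrix} q&(1-q^2)/p\\ p&-q\end{pmatrix}.
\end{equation}
So such a diffeomorphism exists if and only if $q^2\equiv1\pmod p$, and it then acts on $H_1(L)=\Z/p$ as multiplication by $\pm q$.

\begin{lemma}
\label{lem:orbits}
If $q^2\equiv1\pmod p$, the primitive meridians of $V$ form one $\G$-orbit.
Otherwise they form two, and the ends of each Hopf curve of $V$ lie in different orbits.
\end{lemma}

\begin{proof}
For a dual pair $\{E,A\}$, the solid torus $V_E$ and its exterior form a genus-$1$ splitting of $L$, with meridians $A^\circ$ and $E^\circ$.
Let $\{F,B\}$ be another dual pair, with $F$ a meridian of $V$.
We claim that $E$ and $F$ lie in the same orbit if and only if an orientation-preserving diffeomorphism of $L$ takes $V_E$ to $V_F$.
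Necessity is clear.
Conversely, such a map gives an orientation-preserving diffeomorphism between the one-holed tori outside $\Nbd(E\cup A)$ and $\Nbd(F\cup B)$, taking $A^\circ,E^\circ$ to $B^\circ,F^\circ$.
Extend it over $\Sigma$ so that $E,A$ go to $F,B$.
The result takes a complete system of meridians of each handlebody to another, so it lies in $\G$.

Every $V_E$ is isotopic to one of the two sides of the unique Heegaard torus, and the two ends of a Hopf curve give opposite sides.
The lemma now follows from \eqref{eq:swap}.
\end{proof}

\begin{theorem}[Cho--Koda \cite{CK19}]
\label{thm:main}
Let $\G$ be the genus-$2$ Goeritz group of $L(p,q)$, where $1\le q\le p/2$ and $p\not\equiv\pm1\pmod q$.
\begin{enumerate}
\item If $q^2\equiv1\pmod p$, then
\[ \G=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta,\gamma,\sigma_1,\sigma_2,\tau\mid\gamma^2,\sigma_1^2,\sigma_2^2,\tau^2\rangle .\]
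\item If $q^2\not\equiv1\pmod p$, then
\[ \G=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta_1,\beta_2,\gamma_1,\gamma_2,\sigma_1,\sigma_2,\upsilon\mid\gamma_1^2,\gamma_2^2,\sigma_1^2,\sigma_2^2\rangle .\]
\end{enumerate}
\end{theorem}

\begin{proof}
A group acting on a tree without inversions is the fundamental group of the quotient graph of groups \cite{S}.
We apply this to the tree $\Gamma$ of Theorem \ref{thm:tree}.

Let $\{E,A\}$ be a dual edge.
The generators $\beta$ that Lemma \ref{lem:isotropy} gives at $E$ and at $A$ agree up to inversion and multiplication by $\alpha$.
These changes do not affect the form of the presentations, so we may take the two to be equal.
Writing $\sigma$ for the generator $\gamma$ of $\G_A$, we obtain
\begin{equation}
\label{eq:H}
\mathcal H:=\G_E*_{\G_E\cap\G_A}\G_A=\langle\alpha\mid\alpha^2\rangle\oplus\langle\beta,\gamma,\sigma\mid\gamma^2,\sigma^2\rangle .
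\end{equation}

\noindent (1)
By Lemmas \ref{lem:hopf} and \ref{lem:orbits}, $\G$ is transitive on the oriented Hopf edges of each handlebody.
So each Hopf edge is inverted by some element $g$, and $g^2\in\langle\alpha\rangle$.
As $g$ exchanges the two solid tori cut off by the disk of the Hopf curve, it acts on $H_1(L)$ as $\pm q$.
Thus $g^2$ acts trivially, whereas $\alpha$ acts as $-1\ne1$.
Hence $g^2=1$, and the isotropy subgroup of the midpoint of the edge is $\langle\alpha\mid\alpha^2\rangle\oplus\langle g\mid g^2\rangle$.

Subdivide the Hopf edges at their midpoints.
The quotient is then a path of three edges: a dual edge $\{E,A\}$, with half of a Hopf edge attached at each end.
Let $\sigma_2$ and $\tau$ invert the Hopf edges chosen at $E$ and at $A$.
Then
\[ \G=\langle\alpha,\sigma_2\rangle*_{\langle\alpha\rangle}\mathcal H*_{\langle\alpha\rangle}\langle\alpha,\tau\rangle ,\]
which is the stated presentation, with $\sigma_1=\sigma$.

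\smallskip

\noindent (2)
By Lemma \ref{lem:orbits}, there are four orbits of vertices and no edge is inverted.
The quotient is a square, whose sides are alternately dual edges and Hopf edges.
The two dual edges contribute copies $\mathcal H_1$ and $\mathcal H_2$ of \eqref{eq:H}, and both Hopf edges have the group $\langle\alpha\rangle$.
So $\G$ is the HNN extension of $\mathcal H_1*_{\langle\alpha\rangle}\mathcal H_2$ over $\langle\alpha\rangle$.
Calling the stable letter $\upsilon$, we obtain the stated presentation.
\end{proof}

Theorem \ref{thm:fp} follows from Theorem \ref{thm:main} and the earlier cases listed in the introduction.
The next argument shows that \cite{C13} and \cite{CK16} are not needed for this.
It passes from finite generation to finite presentability in a standard way, which goes back to Karrass and Solitar \cite{KS}.

\begin{proof}[Proof of Theorem $\ref{thm:fp}$]
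The genus-$2$ Goeritz groups of $\mathbb S^3$, of $\mathbb S^2\times\mathbb S^1$ and of the non-prime manifolds are finitely presented by \cite{Ak, C08}, \cite{CK14} and \cite{CK15} respectively.
Let $L$ be any lens space.
The group $\G$ acts on the connected graph $\Gamma$ with finite quotient and with finitely generated vertex groups, by Lemmas \ref{lem:isotropy}, \ref{lem:hopf}, \ref{lem:connected} and \ref{lem:orbits}.
So $\G$ is finitely generated.

Consequently the dual tree of $\mathcal D(V)$ has a $\G$-invariant subtree with finite quotient, and this expresses $\G$ as the fundamental group of a finite graph of groups.
In $\MCG(\Sigma)$, the isotropy subgroup of a $2$-simplex of $\mathcal D(V)$ is virtually $\Z^3$.
That of a $1$-simplex has a normal subgroup $\Z^2$ whose quotient lies in the mapping class group of the four-punctured sphere, and so is virtually free.
In both cases, finitely generated subgroups are finitely presented.
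Each edge group of our graph of groups preserves a $2$-simplex, so it is finitely generated.
Since $\G$ is finitely generated too, the normal form theorem shows that the vertex groups are finitely generated.
They are therefore finitely presented, and so is $\G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} Akbas, E.,
A presentation for the automorphisms of the $3$-sphere that preserve a genus two Heegaard splitting,
Pacific J. Math. \textbf{236} (2008), 201--222.

\bibitem{Bo} Bonahon, F.,
Diff\'eotopies des espaces lenticulaires,
Topology \textbf{22} (1983), 305--314.

\bibitem{BO} Bonahon, F., Otal, J.-P.,
Scindements de Heegaard des espaces lenticulaires,
Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{16} (1983), 451--466.

\bibitem{C08} Cho, S.,
Homeomorphisms of the $3$-sphere that preserve a Heegaard splitting of genus two,
Proc. Amer. Math. Soc. \textbf{136} (2008), 1113--1123.

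\bibitem{C13} Cho, S.,
Genus-two Goeritz groups of lens spaces,
Pacific J. Math. \textbf{265} (2013), 1--16.

\bibitem{CK14} Cho, S., Koda, Y.,
The genus two Goeritz group of $\mathbb S^2\times\mathbb S^1$,
Math. Res. Lett. \textbf{21} (2014), 449--460.

\bibitem{CK15} Cho, S., Koda, Y.,
Disk complexes and genus two Heegaard splittings for non-prime $3$-manifolds,
Int. Math. Res. Not. IMRN \textbf{2015}, 4344--4371.

\bibitem{CK16} Cho, S., Koda, Y.,
Connected primitive disk complexes and genus two Goeritz groups of lens spaces,
Int. Math. Res. Not. IMRN \textbf{2016}, 7302--7340.

\bibitem{CKa} Cho, S., Koda, Y.,
Haken spheres for genus two Heegaard splittings,
arXiv:1512.06342.

\bibitem{CK19} Cho, S., Koda, Y.,
The mapping class groups of reducible Heegaard splittings of genus two,
Trans. Amer. Math. Soc. \textbf{371} (2019), 2473--2502; arXiv:1702.05306.

\bibitem{CKb} Cho, S., Koda, Y.,
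The disk complex and $2$-bridge knots,
arXiv:1704.03658.

\bibitem{CM} Cho, S., McCullough, D.,
Cabling sequences of tunnels of torus knots,
Algebr. Geom. Topol. \textbf{9} (2009), 1--20.

\bibitem{FM} Farb, B., Margalit, D.,
\emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Go} Goeritz, L.,
Die Abbildungen der Brezelfl\"ache und der Vollbrezel vom Geschlecht $2$,
Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 244--259.

\bibitem{HS} Haas, A., Susskind, P.,
The geometry of the hyperelliptic involution in genus two,
Proc. Amer. Math. Soc. \textbf{105} (1989), 159--165.

\bibitem{KS} Karrass, A., Solitar, D.,
The subgroups of a free product of two groups with an amalgamated subgroup,
Trans. Amer. Math. Soc. \textbf{150} (1970), 227--255.

\bibitem{McC} McCullough, D.,
Virtually geometrically finite mapping class groups of $3$-manifolds,
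J. Differential Geom. \textbf{33} (1991), 1--65.

\bibitem{Sc} Scharlemann, M.,
Automorphisms of the $3$-sphere that preserve a genus two Heegaard splitting,
Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), Special Issue, 503--514.

\bibitem{S} Serre, J.-P.,
\emph{Trees}, Springer-Verlag, Berlin--New York, 1980.

\end{thebibliography}

\end{document}
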